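# A short proof of the $n^{1-2/q}$ bound for locally decodable codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu, Hsieh, Kothari and Lin, and independently Janzer and Manohar, proved that for odd $q$ every binary $q$-query locally decodable code with message length $k$ and block length $n$ satisfies $k\le \tilde O(n^{1-2/q})$. We give a short proof that needs no regularity decomposition and no row pruning, and that treats odd and even $q$ alike. Its only outside ingredient is the Golden–Thompson inequality. It gives $k\le 2^{O(q)}\varepsilon^{-4}\delta^{-2/q}n^{1-2/q}\log n$, which implies both earlier theorems.

## 1. Introduction

Let $0<\delta\le 1$ and $0<\varepsilon\le 1/2$. A map $\mathrm{Enc}:\{\pm1\}^k\to\{\pm1\}^n$ is a *$(q,\delta,\varepsilon)$-locally decodable code* (LDC) if it has a randomized decoder with the following property. For every message $b$, every $i\in[k]$, and every word $y$ within Hamming distance $\delta n$ of $\mathrm{Enc}(b)$, the decoder on input $i$ reads at most $q$ coordinates of $y$ and outputs $b_i$ with probability at least $1/2+\varepsilon$. The queries may be adaptive. The code is *linear* if every coordinate of $\mathrm{Enc}(b)$ is a product of message bits.

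### Previous results

For constant $q,\delta,\varepsilon$, Katz and Trevisan [KT] proved $k\le O(n^{1-1/q})$. Kerenidis and de Wolf [KdW] proved $k\le\tilde O(n^{1-2/q})$ for even $q$. Alrabiah, Guruswami, Kothari and Manohar [AGKM] obtained this bound for $q=3$. Two independent papers then obtained it for all odd $q\ge3$.

- Basu, Hsieh, Kothari and Lin [BHKL, Theorems 1.1, 2.1 and 4.1] proved
$$k\le 2^{O(q)}\varepsilon^{-6}\delta^{-2}\,n^{1-2/q}\log^4 n.$$
By a separate argument, they proved $k\le O_q(\delta^{-1}n^{1-2/q}\log^2 n)$ for linear codes.
- Janzer and Manohar [JM, Theorem 1] proved
$$k\le O_q\big(\varepsilon^{-6-2/q}\delta^{-2-2/q}\,n^{1-2/q}\log n\big).$$

I know of no simpler proof for general odd $q$ than these two. Recent work on related odd-arity problems [BKNPW, Lin] still relies on hypergraph decompositions.

### What is new

**Theorem 1.** *Let $q\ge2$. Every $(q,\delta,\varepsilon)$-LDC $\mathrm{Enc}:\{\pm1\}^k\to\{\pm1\}^n$ satisfies*
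$$k\le 75\cdot 2^{9q}\,\varepsilon^{-4}\,\delta^{-2/q}\,n^{1-2/q}\ln(en).$$
*If the code is linear, then $k\le 75\cdot 2^{5q}\,\delta^{-2/q}\,n^{1-2/q}\ln(en)$.*

This implies all three bounds above. It has the single logarithm of [JM] and a better dependence on $\varepsilon$ and $\delta$. The main contribution is the proof, which rests on two observations.

1. **One maximization replaces the decomposition.** The difficulty for odd $q$ comes from sets of coordinates that lie in many decoding sets. We let each decoding set choose, independently of the other choices, a subset of largest normalized codegree. A one-line consequence, inequality (2) below, supplies all the regularity we need.
2. **Large rows do not have to be removed.** Earlier proofs prune their matrices $A_i$ in order to bound operator norms. It is enough to bound $\|A_i\Psi\|$ for the vectors $\Psi$ that represent codewords. We take $\Psi$ to be a tensor product, so the required inner products come from $2\times2$ matrices.

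| | [BHKL] | [JM] | This paper |
|---|---|---|---|
| Large codegrees | good-index lemma and iterative decomposition | decomposition into regular and heavy parts | one maximum per edge |
| Matrices | one sum for each of $O(q\log n)$ pieces | two different constructions | one sum |
| Large rows | pruned, using polynomial concentration | pruned in both constructions | kept |
| Dependent signs | random bipartition of $[k]$ | random bipartition of $[k]$ | natural order of $[k]$ |

### Ideas taken from earlier work

Lemma 2 is a version of the standard normal form [KT, KdW]. Lemma 3 uses the trace-exponential method of Ahlswede and Winter [AW], with the quadratic correction in the exponent used by Oliveira [O] and Tropp [Tr]. Representing a codeword by a unit vector from a low-entropy family goes back to [KdW].

Our matrices are product-space versions of Kikuchi matrices [WEM, H]. Pairing edges by Cauchy–Schwarz and splitting each pair evenly over two copies of $[n]$ comes from [GKM, HKM, AGKM]. Our maximization is an edge-by-edge analogue of the "good index" of [BHKL], and it resembles the choice of a spread link in [ALWZ].

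**Notation.** Throughout, $b$ is uniform in $\{\pm1\}^k$, $x=\mathrm{Enc}(b)$, and $x_C=\prod_{v\in C}x_v$. Vector norms are Euclidean.

## 2. Two preliminary lemmas

**Lemma 2.** *Let $m=\lceil\delta n/q\rceil$ and $\gamma=2^{-q}\varepsilon$. For a $(q,\delta,\varepsilon)$-LDC and each $i\in[k]$, there is a family $H_i$ of $m$ pairwise disjoint nonempty subsets of $[n]$, each of size at most $q$, such that $|\mathbb E[b_ix_C]|\ge\gamma$ for all $C\in H_i$. For a linear code this holds with $\gamma=1$.*

*Proof.* Let $f(y)$ be the expected output of the decoder on index $i$ and word $y$. Then $f$ is an average of $\pm1$-valued decision trees of depth at most $q$. Each tree is a sum of at most $2^q$ terms $\pm\prod_v\frac{1\pm y_v}{2}$, one per leaf. Hence
$$f(y)=\sum_{|C|\le q}\hat f(C)\,y_C\qquad\text{with}\qquad\sum_C|\hat f(C)|\le2^q.$$

Call $C$ *good* if $|C|\le q$ and $|\mathbb E[b_ix_C]|\ge\gamma$. The empty set is not good. Take a maximal family of pairwise disjoint good sets, and let $U$ be its union. Every good set meets $U$.

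Suppose $|U|\le\delta n$. Obtain $y$ from $x$ by replacing the coordinates in $U$ with independent uniform signs. The decoding guarantee gives
$$2\varepsilon\le\mathbb E[b_if(y)]=\sum_{C\cap U=\emptyset}\hat f(C)\,\mathbb E[b_ix_C]\le2^q\gamma=\varepsilon,$$
a contradiction. So the family has more than $\delta n/q$ members, and we keep $m$ of them. For a linear code, $\mathbb E[b_ix_C]\in\{0,1\}$, so every good set has correlation $1$. ∎

The next lemma uses the **Golden–Thompson inequality** [G, Th]: for real symmetric matrices $X,Y$ of the same size, $\operatorname{tr}e^{X+Y}\le\operatorname{tr}(e^Xe^Y)$.

**Lemma 3.** *Let $\mu\in\mathbb R^N$ be a fixed probability vector with positive entries and entropy $h=\sum_j\mu_j\ln(1/\mu_j)$. Let $A_1,\dots,A_k$ be real symmetric $N\times N$ matrices, where $A_i$ depends only on $b_1,\dots,b_{i-1}$. Let $\Psi\in\mathbb R^N$ depend arbitrarily on $b$. Suppose that, for every $b$, we have $\Psi_j^2=\mu_j$ for all $j$ and $\|A_i\Psi\|\le K$ for all $i$. Then*
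$$\mathbb E\sum_{i=1}^k b_i\langle\Psi,A_i\Psi\rangle\le K\sqrt{2kh}.$$

*Proof.* For $\theta>0$, put
$$X_0=\operatorname{diag}(\ln\mu_j),\qquad X_i=X_{i-1}+\theta b_iA_i-\tfrac12\theta^2A_i^2.$$
Condition on $b_1,\dots,b_{i-1}$. Golden–Thompson and the scalar inequality $\cosh t\le e^{t^2/2}$ give
$$\mathbb E_{b_i}\operatorname{tr}e^{X_i}\le\operatorname{tr}\!\Big(e^{X_{i-1}}\cosh(\theta A_i)\,e^{-\theta^2A_i^2/2}\Big)\le\operatorname{tr}e^{X_{i-1}}.$$
Therefore $\mathbb E\operatorname{tr}e^{X_k}\le\operatorname{tr}e^{X_0}=1$.

Since $\Psi$ is a unit vector, $\langle\Psi,X_k\Psi\rangle\le\lambda_{\max}(X_k)\le\ln\operatorname{tr}e^{X_k}$. Jensen's inequality then gives $\mathbb E\langle\Psi,X_k\Psi\rangle\le0$. We have $\langle\Psi,X_0\Psi\rangle=-h$ and $\langle\Psi,A_i^2\Psi\rangle\le K^2$, so
$$\mathbb E\sum_i b_i\langle\Psi,A_i\Psi\rangle\le\frac h\theta+\frac{\theta kK^2}{2}.$$
Optimizing over $\theta$ proves the lemma. ∎

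## 3. Proof of Theorem 1

Take $m$, $\gamma$ and the matchings $H_1,\dots,H_k$ from Lemma 2. Call their members *edges*. A set that occurs in several matchings counts as several edges, so there are exactly $km$ edges. From now on $C,D,C',D'$ denote edges.

For $C\in H_i$, let $s_C$ be the sign of $\mathbb E[b_ix_C]$ and write $b_C=s_Cb_i$. Thus $\mathbb E[b_Cx_C]\ge\gamma$. Set
$$p=m^{-2/q}\in(0,1],\qquad\Lambda=np\ln(e/p).$$
We will prove
$$k\le25\cdot2^{5q}\,\gamma^{-4}\Lambda.\tag{1}$$
Since $\delta n/q\le m\le n$ and $q^{2/q}\le3$, we have $\Lambda\le3\,\delta^{-2/q}n^{1-2/q}\ln(en)$. So (1) gives both parts of the theorem.

### Step 1. Each edge chooses a core

For nonempty $J\subseteq[n]$, let $d(J)$ be the number of edges containing $J$, and let
$$c(J)=\max\{p^{|J|},\,p^{q/2}\}.$$
For each edge $D$, fix a nonempty subset $Q_D\subseteq D$ that maximizes $d(Q)/c(Q)$ over all nonempty $Q\subseteq D$. Call $Q_D$ the *core* of $D$, and give $D$ the weight $w_D=1/d(Q_D)$.

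If $\emptyset\ne J\subseteq D$, then maximality says that $w_D\,c(Q_D)\le c(J)/d(J)$. Summing over the $d(J)$ edges that contain $J$ gives
$$\sum_{D\supseteq J}w_D\,c(Q_D)\le c(J)\qquad\text{for every nonempty }J.\tag{2}$$

We use (2) in two ways. First, since $c(Q_D)\ge p^{q/2}=1/m$,
$$\sum_{D\supseteq J}w_D\le m\,p^{|J|}\qquad\text{if }1\le|J|\le q/2.\tag{3}$$
Second, applying (2) to $Q\cup J$ and keeping only the edges with core $Q$,
$$\sum_{D\supseteq J,\ Q_D=Q}w_D\le\frac{c(Q\cup J)}{c(Q)}\qquad\text{for every nonempty }Q\text{ and every }J.\tag{4}$$

### Step 2. Pair up edges with the same core

Let
$$P_i=\{(C,D):\ C\in H_i,\ \ D\in H_j\text{ for some }j<i,\ \ Q_C=Q_D\}.$$
Distinct edges with the same core intersect, so they lie in different matchings. Hence every unordered pair of such edges appears exactly once in $P_1,\dots,P_k$. For the same reason, within $P_i$ the edge $D$ determines $C$. Applying (4) with $J=\emptyset$ for each of the $m$ edges $C\in H_i$ gives
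$$\sum_{(C,D)\in P_i}w_D\le m.\tag{5}$$

Let $Q$ range over the sets that occur as cores. Each edge has at most $2^q$ subsets, so $\sum_Qd(Q)\le2^qkm$. By Cauchy–Schwarz,
$$
\begin{aligned}
\Big(\sum_Cb_Cx_C\Big)^2
&\le\Big(\sum_Qd(Q)\Big)\sum_Q\frac1{d(Q)}\Big(\sum_{C:\,Q_C=Q}b_Cx_C\Big)^2\\
&\le2^qkm\,\Big(\sum_Cw_C+2\sum_i\sum_{(C,D)\in P_i}w_D\,b_Cb_D\,x_Cx_D\Big).
\end{aligned}
$$
The left side has expectation at least $(\gamma km)^2$. Summing (3) over the $n$ singletons gives $\sum_Cw_C\le mnp\le m\Lambda$. Therefore
$$2^{-q}\gamma^2km\le m\Lambda+\mathbb E\sum_i\ 2\!\!\sum_{(C,D)\in P_i}\!\!w_D\,b_Cb_D\,x_Cx_D.\tag{6}$$

### Step 3. Write the sum as a quadratic form

Partition each edge as $C=Q_C\sqcup L_C\sqcup R_C$, where
$$|L_C|\le\Big\lceil\frac{q-|Q_C|}2\Big\rceil,\qquad|R_C|\le\Big\lfloor\frac{q-|Q_C|}2\Big\rfloor.$$
Cores are nonempty. So whenever $C$ and $D$ have the same core $Q$,
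$$|L_C|\le q/2,\qquad|R_D|\le q/2,\qquad|L_C|+|Q|+|R_D|\le q.\tag{7}$$
The same holds with $C$ and $D$ exchanged.

For $v\in[n]$, define
$$\psi_v=\frac1{\sqrt{1+p}}\begin{pmatrix}1\\ \sqrt p\,x_v\end{pmatrix},\qquad\text{and let}\qquad T=\frac{1+p}{\sqrt p}\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
Then $\|\psi_v\|=1$, and direct calculation gives
$$
\begin{gathered}
\langle\psi_v,T\psi_v\rangle=\langle\psi_v,T^{\top}\psi_v\rangle=x_v,\qquad\langle T\psi_v,T^\top\psi_v\rangle=0,\\
\|T\psi_v\|^2=\frac{1+p}p\le\frac2p,\qquad\|T^\top\psi_v\|^2=1+p\le2.
\end{gathered}
$$

Let $\psi=\psi_1\otimes\dots\otimes\psi_n$. Let $M_C$ be the $n$-fold tensor product that has $T$ in the positions of $L_C$, has $T^\top$ in the positions of $R_C$, and has the $2\times2$ identity elsewhere. Inner products of tensor products multiply coordinate by coordinate. Hence $\langle\psi,M_C\psi\rangle=x_{C\setminus Q_C}$, and
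$$|\langle M_C\psi,M_{C'}\psi\rangle|\le2^qp^{-|L_C\cap L_{C'}|},\qquad|\langle M_C^\top\psi,M_{C'}^\top\psi\rangle|\le2^qp^{-|R_C\cap R_{C'}|}.\tag{8}$$

Now set
$$\Psi=\psi\otimes\psi,\qquad B_i=\sum_{(C,D)\in P_i}w_D\,s_C\,b_D\;M_C\otimes M_D^\top,\qquad A_i=B_i+B_i^\top.$$
The only random quantities in $B_i$ are the signs $b_D$, so $A_i$ depends only on $b_1,\dots,b_{i-1}$. If $C$ and $D$ have the same core $Q$, then $x_{C\setminus Q}\,x_{D\setminus Q}=x_Cx_D$. Thus (6) becomes
$$2^{-q}\gamma^2km\le m\Lambda+\mathbb E\sum_ib_i\langle\Psi,A_i\Psi\rangle.\tag{9}$$

The squared entries of $\Psi$ do not depend on $b$. They form the product of $2n$ copies of the distribution $(\frac1{1+p},\frac p{1+p})$, and this product has entropy
$$h=2n\Big(\ln(1+p)+\frac p{1+p}\ln\frac1p\Big)\le2\Lambda.\tag{10}$$

### Step 4. Bound $\|A_i\Psi\|$

Expanding the square and using (8),
$$\|B_i\Psi\|^2\le4^q\sum_{(C,D)\in P_i}w_D\sum_{(C',D')\in P_i}w_{D'}\;p^{-|L_C\cap L_{C'}|-|R_D\cap R_{D'}|}.\tag{11}$$
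Fix $(C,D)\in P_i$, with common core $Q$, and fix $J\subseteq R_D$. Consider the terms of the inner sum with $R_D\cap R_{D'}=J$. We show that each of the following two groups contributes at most $m$.

**Terms with $C'\ne C$.** Here $L_C\cap L_{C'}=\emptyset$, because $H_i$ is a matching. If $J=\emptyset$, these terms sum to at most $m$ by (5). Otherwise $1\le|J|\le q/2$ by (7). Since $D'$ determines $C'$, inequality (3) bounds their sum by
$$p^{-|J|}\sum_{D'\supseteq J}w_{D'}\le m.$$

**Terms with $C'=C$.** Here $D'$ has core $Q$ and contains $J$, and $J$ is disjoint from $Q$. By (4) and $c(Q)\ge p^{|Q|}$, these terms sum to at most
$$p^{-|L_C|-|J|}\cdot\frac{\max\{p^{|Q|+|J|},\,p^{q/2}\}}{p^{|Q|}}=\max\big\{p^{-|L_C|},\ p^{\,q/2-|L_C|-|Q|-|J|}\big\}\le p^{-q/2}=m.$$
The inequality holds because both exponents are at least $-q/2$, by (7).

There are at most $2^{q/2}$ choices of $J$. So the inner sum in (11) is at most $2^{q/2}\cdot2m\le2^qm$, and (5) gives
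$$\|B_i\Psi\|^2\le8^qm^2.$$
Transposing $B_i$ exchanges the roles of $L$ and $R$. Since (7) also holds with $C$ and $D$ exchanged, the same argument gives $\|B_i^\top\Psi\|^2\le8^qm^2$. Hence $\|A_i\Psi\|\le2\cdot8^{q/2}m$ for every $b$ and every $i$.

### Step 5. Conclusion

Apply Lemma 3 with $K=2\cdot8^{q/2}m$ and the entropy bound (10). Substituting into (9) and dividing by $m$ gives
$$2^{-q}\gamma^2k\le\Lambda+4\sqrt{8^qk\Lambda}.$$
If $k\le\Lambda$, then (1) holds because $\gamma\le1$. Otherwise $\Lambda\le\sqrt{k\Lambda}$, so the right side is at most $5\sqrt{8^qk\Lambda}$. Squaring gives $k\le25\cdot32^q\,\gamma^{-4}\Lambda$. This is (1), and Theorem 1 follows. ∎
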